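\documentclass[10pt, letterpaper]{article}
\usepackage{amsmath,amssymb}

\let\n\noindent
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\def\la{\lambda}
\def\ka{\kappa}
\def\e{\varepsilon}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\Qb{\overline{\mathbb{Q}}}
\def\cP{\mathcal{P}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}

\begin{document}

\title{Jagged partitions and forms of half-integral weight\\ modulo powers of 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vskip0.3cm
\centerline{{\bf ABSTRACT}}
\vskip18pt

\n We show that, for every $k$, the number of jagged partitions (equivalently, of overpartitions) of $n$ is divisible by $2^k$ as soon as sufficiently many odd primes divide $n$ to an odd power. This proves Mahlburg's conjecture that it is divisible by $2^k$ for almost all $n$. The result is a case of a general theorem: Serre's divisibility theorem for modular forms of integral weight remains true in half-integral weight, at every level, when the modulus is a power of 2. Applications to quadratic forms and to eta-quotients are given.

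\newpage

\section{Introduction}

In 1976 Serre \cite{Se} proved that the coefficients of a modular form are almost always divisible by any given integer $m$. More precisely, let $\sum a(n)q^n$ be a holomorphic form of positive integral weight on a congruence subgroup, with $a(n)\in\Z$. Then there is a $\delta>0$ such that
\beq\label{serre}
\#\{n\leq X:\ m\nmid a(n)\}\ll {X\over(\log X)^{\delta}}\;.
\eeq
The proof rests on the Hecke operators, which relate $a(pn)$ to $a(n)$. In half-integral weight these operators only relate $a(p^2n)$ to $a(n)$, so they do not control the coefficients of squarefree index. The statement itself is false in that setting. It fails for $m=9$ and the cube of
\beq
\theta(q)=\sum_{n\in\Z}q^{n^2}
\eeq
(see section 7).

Jagged partitions lead to both situations. Their number $j(n)$ has the generating function
\beq\label{gf}
J(q)=\sum_{n\geq0}j(n)q^n=\prod_{n\geq1}{1+q^n\over1-q^n}={1\over\theta(-q)}\;.
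\eeq
By the product formula of Fortin, Jacob and Mathieu \cite[Theorem 11]{FJM1}, the $K$-restricted jagged partitions with fewer than $i$ pairs 01 are counted by
\beq\label{restr}
J(q)\sum_{m\in\Z}(-1)^mq^{(K+1)m(m-1)/2+im}\;.
\eeq
This is a quotient of two theta series. Modulo $2^k$ one can replace $J(q)$ by $\theta(-q)^{2^k-1}$, which gives a holomorphic form of integral weight after a rescaling and a shift of the exponents. Hence (\ref{serre}) applies, and almost all coefficients of (\ref{restr}) are divisible by $2^k$. When the restriction is removed, the second theta series disappears and the weight is no longer an integer.

In this work we treat that case. For a set $\cP$ of odd primes, let $\nu_\cP(n)$ be the number of primes of $\cP$ that divide $n$ to an odd power. We write $\nu(n)$ when $\cP$ is the set of all odd primes. We say that $\cP$ has density $\delta$ if $\sum_{p\in\cP,\,p\leq X}1/p=\delta\log\log X+O(1)$. The main results are the following (both are derived from Theorem 8, section 3).

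\medskip
\n {\bf Theorem 1.} For every $k\geq1$ there is an $r\geq1$ such that
\beq
j(n)\equiv0\pmod{2^k}\qquad\hbox{whenever}\qquad\nu(n)\geq r\;.
\eeq
In particular $2^k$ divides $j(n)$ for almost all $n$. For $k\geq4$,
\beq\label{twosided}
{X\over\log X}\ll\#\{n\leq X:\ 2^k\nmid j(n)\}\ll{X(\log\log X)^{r-1}\over\log X}\;.
\eeq

\medskip
\n {\bf Theorem 2.} Let $4\,|\,N$, and let $f=\sum a(n)q^n$ be a weakly holomorphic modular form of half-integral weight on $\Gamma_1(N)$, with $a(n)\in\Z$. Suppose that, for some $A$, the form $f$ has no pole at the cusps whose denominator is divisible by $2^A$ (including $\infty=1/0$). This holds in particular if $f$ is holomorphic. Then for every $k\geq 1$ there are a set $\cP$ of odd primes, of density $\delta>0$, and an $r\geq1$ such that
\beq\label{crit}
a(n)\equiv0\pmod{2^k}\qquad\hbox{whenever}\qquad\nu_\cP(n)\geq r\;.
\eeq
Consequently
\beq\label{count}
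\#\{n\leq X:\ 2^k\nmid a(n)\}\ll{X(\log\log X)^{r-1}\over(\log X)^{\delta}}\;.
\eeq
If $N$ is a power of 2, one can take for $\cP$ the set of all odd primes, so that $\delta=1$.

\medskip
Congruences for $j(n)$ were studied in \cite{FJM2}, with moduli up to 64. In response to that paper, Mahlburg \cite{Ma} proved that 64 divides $j(n)$ for almost all $n$, and he conjectured the same for every power of 2. Kim \cite{Ki} reached the modulus 128. These arguments treat the first terms of the expansion (\ref{expand}) below one at a time, and we know of no earlier proof for general $k$.

For forms of integral weight, the use of (\ref{serre}) on partition functions goes back to Gordon and Ono \cite{GO} and was extended to large families of eta-quotients in \cite{CMSZ}. In half-integral weight the case $k=1$ of (\ref{count}) is easy, because $\theta\equiv1\pmod 2$ and $f\theta$ has integral weight. This device appears in the work of Ono and Skinner \cite{OS}. It gives nothing modulo 4.

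Our contribution is to reach all $k$. By Waldspurger's theorem \cite{Wa}, the square of a coefficient of a Hecke eigenform is essentially the central value of a quadratic twist of an $L$-function. These central values satisfy a recurrence in the number of primes dividing the twist, and the recurrence forces their 2-adic valuation to grow. This kind of induction is due to Zhao \cite{Zh}. It was developed for elliptic curves in \cite{CLTZ} and, with modular symbols, in \cite{Zhai}. We run it in arbitrary even weight and level. A Rankin--Cohen bracket then reduces Theorem 2 to the case of cusp forms.

\section{Jagged partitions}

We first recall the objects being counted and record two elementary facts about them.

\medskip
\n {\bf Definition 3.} A {\it jagged partition} of $n\geq 1$ is a sequence $(n_1,\dots,n_m)$ of non-negative integers with sum $n$ such that $n_m\geq1$, $n_i\geq n_{i+1}-1$ and $n_i\geq n_{i+2}$, whenever these entries exist. Their number is $j(n)$, and $j(0)=1$.

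\medskip
For example, the jagged partitions of 3 are
\beq
(3),\ (21),\ (12),\ (201),\ (111),\ (1101),\ (10101),\ (010101)\;.
\eeq
The product in (\ref{gf}) is taken from \cite{FJM1}, and the last equality there is Gauss' identity. The same product counts overpartitions \cite{CL}, so $j(n)$ is the overpartition function $\bar p(n)$. Some values are
\beq\label{table}
\begin{array}{c|cccccccccc}
n&1&2&3&4&5&6&7&9&15&21\\ \hline
j(n)&2&4&8&14&24&40&64&154&1472&9904\\
\nu(n)&0&0&1&0&1&1&1&0&2&2
\end{array}
\eeq
Let $c_s(n)$ be the number of ways of writing $n$ as an ordered sum of $s$ squares of positive integers. Since $\theta=1+2\sum_{m\geq1}q^{m^2}$, equation (\ref{gf}) gives
\beq\label{expand}
(-1)^nj(n)=\sum_{s\geq1}(-2)^sc_s(n)\qquad(n\geq1)\;.
\eeq

\n {\bf Lemma 4.} $(i)$ For every $k\geq 1$, $\ \sum_n(-1)^nj(n)q^n\equiv\theta(q)^{2^k-1}\pmod{2^k}$.

\n $(ii)$ If $p\equiv3\pmod8$ is prime, then $j(p)\equiv8\pmod{16}$.

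\medskip
\n {\it Proof}: From $\theta\equiv1\pmod2$ we get $\theta^{2^k}\equiv1\pmod{2^k}$, which proves $(i)$. In $(ii)$ we have $c_1(p)=c_2(p)=0$. Exchanging the first two squares shows that $c_3(p)$ has the parity of the number of positive solutions of $2x^2+y^2=p$. There is exactly one such solution, so (\ref{expand}) gives the result.

\section{Recurrence relations for twisted central values}

Throughout, $q=e^{2\pi i\tau}$ and $\Qb\subset\C$. We fix an extension $v$ to $\Qb$ of the 2-adic valuation, with $v(2)=1$ and $v(0)=\infty$, and we let $\cO=\{x\in\Qb:v(x)\geq0\}$.

In this section
\beq
G=\sum_{n\geq1}c(n)q^n
\eeq
is a normalized newform of even weight $2\la$ on $\Gamma_0(M)$, with trivial character. The $c(n)$ are algebraic integers. The letters $m$ and $d$ denote positive squarefree integers prime to $2M$. The Jacobi symbol $\psi_d=(\frac{\cdot}{d})$ is a primitive real character modulo $d$, with Gauss sum $\gamma_d=\sqrt d$ or $i\sqrt d$ according as $d\equiv1$ or $3\pmod4$. We write $L(G\otimes\psi_d,s)=\sum_nc(n)\psi_d(n)n^{-s}$.

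For $a\in\Z$ and $d\,|\,m$, define
\beq
I(a,m)=\int_{a/m}^{i\infty}G(\tau)(m\tau-a)^{\la-1}d\tau\;,\qquad
S_m(d)=\sum_{a\in(\Z/m\Z)^\times}\psi_d(a)\,I(a,m)\;.
\eeq
The integral depends on $a$ only modulo $m$. We abbreviate $S_d(d)$ to $S(d)$. The next two lemmas are standard in the theory of modular symbols (cf.\ \cite{Man,MTT}); we include the proofs.

\medskip
\n {\bf Lemma 5.} The $\cO$-submodule $\Lambda$ of $\C$ generated by all the $I(a,m)$ is contained in a free $\cO$-submodule $\Lambda_0\subset\C$ of finite rank.

\medskip
\n {\it Proof}: By the continued fraction algorithm, the path from $a/m$ to $i\infty$ can be replaced by a finite chain of paths from $\sigma(0)$ to $\sigma(i\infty)$, with $\sigma\in SL_2(\Z)$. The polynomial $(m\tau-a)^{\la-1}$ has integer coefficients and degree at most $2\la-2$. After the substitution $\tau\to\sigma\tau$, the integral along such a path is therefore an integer combination of the numbers
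\beq
\int_0^{i\infty}(G|_{2\la}\sigma)(\tau)\,\tau^{l}\,d\tau\;,\qquad0\leq l\leq2\la-2\;.
\eeq
There are finitely many of these, because $\Gamma_0(M)$ has finite index. Let $\Lambda_0$ be the $\cO$-module that they generate. It is finitely generated and torsion-free over a valuation ring, so it is free.

\medskip
\n {\bf Lemma 6.} For $d\,|\,m$ we have
\begin{align}
S(d)&=(i/2\pi)^{\la}\,\Gamma(\la)\,d^{\la-1}\gamma_d\,L(G\otimes\psi_d,\la)\;,\label{value}\\
S_m(d)&=S(d)\prod_{p|(m/d)}\left(c(p)-2\psi_d(p)p^{\la-1}\right).\label{recu}
\end{align}

\n {\it Proof}: Write $m=de$. The Chinese remainder theorem gives
\beq
\sum_{a\in(\Z/m\Z)^\times}\psi_d(a)e^{2\pi ian/m}=\psi_d(e)\,\gamma_d\,\psi_d(n)\prod_{p|e}\rho_p(n)\;,
\eeq
where $\rho_p(n)=p-1$ if $p\,|\,n$ and $\rho_p(n)=-1$ otherwise. For large ${\rm Re}\,s$, it follows that
\beq\label{mellin}
\sum_a\psi_d(a)\int_0^\infty G\Big({a\over m}+iy\Big)y^{s-1}dy
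={\Gamma(s)\over(2\pi)^s}\,\psi_d(e)\gamma_d\sum_{n\geq1}{c(n)\psi_d(n)\over n^s}\prod_{p|e}\rho_p(n)\;.
\eeq
The last series has the same Euler factors as $L(G\otimes\psi_d,s)$, except at the primes $p\,|\,e$. At such a prime, the factor
\beq
L_p=\left(1-c(p)\psi_d(p)p^{-s}+p^{2\la-1-2s}\right)^{-1}
\eeq
is replaced by
\beq
(p-1)L_p-p=L_p\left(c(p)\psi_d(p)p^{1-s}-1-p^{2\la-2s}\right).
\eeq
Both sides of (\ref{mellin}) are thus entire in $s$. Put $s=\la$ and multiply by $i^\la m^{\la-1}$. The left hand side becomes $S_m(d)$, and we obtain
\beq
S_m(d)=(i/2\pi)^{\la}\Gamma(\la)\,d^{\la-1}\gamma_d\,L(G\otimes\psi_d,\la)
\prod_{p|e}\psi_d(p)p^{\la-1}\left(c(p)\psi_d(p)p^{1-\la}-2\right).
\eeq
The case $e=1$ is (\ref{value}), and the general case is then (\ref{recu}).

\medskip
\n {\bf Lemma 7.} Let $0<\e\leq1$ be rational. Let $\cP$ be a set of primes not dividing $2M$ such that $v(c(p))\geq\e$ for all $p\in\cP$. Then, for every $m$,
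\beq
S(m)\in2^{\e\,\nu_\cP(m)}\Lambda\;.
\eeq

\n {\it Proof}: We use induction on $r=\nu_\cP(m)$; the case $r=0$ is clear. Write $m=m_0m_1$, where $m_1$ is the product of the $r$ primes of $\cP$ that divide $m$. Then
\beq\label{key}
\sum_{d|m_1}S_m(m_0d)=\sum_{a\in(\Z/m\Z)^\times}\psi_{m_0}(a)\,I(a,m)\prod_{p|m_1}\left(1+\psi_p(a)\right).
\eeq
The last product is $0$ or $2^r$, so the right hand side lies in $2^r\Lambda\subset2^{\e r}\Lambda$.

Let $d$ be a divisor of $m_1$ with $r'<r$ prime factors. By (\ref{recu}), $S_m(m_0d)$ is $S(m_0d)$ times $r-r'$ factors of the form $c(p)\pm2p^{\la-1}$ with $p\in\cP$. Each of these has valuation at least $\e$, and $S(m_0d)\in2^{\e r'}\Lambda$ by the induction hypothesis. Hence $S_m(m_0d)\in2^{\e r}\Lambda$. The only other term on the left of (\ref{key}) is $S(m)$, which therefore also lies in $2^{\e r}\Lambda$.

\medskip
Lemma 7 has the following consequence in half-integral weight. Its proof occupies the next section.

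\medskip
\n {\bf Theorem 8.} Let $4\,|\,N$ and $\la\geq3$. There are a set $\cP$ of primes not dividing $N$, of positive density, and an $\e>0$ with the following property. For every cusp form $g=\sum b(n)q^n$ of weight $\la+1/2$ on $\Gamma_1(N)$ with algebraic coefficients, there is a constant $C$ such that
\beq\label{linear}
v(b(n))\geq{\e\over2}\,\nu_\cP(n)-C\qquad\hbox{for all $n$ prime to $N$}\;.
\eeq
If $N$ is a power of 2, one can take for $\cP$ the set of all odd primes.

\section{Proof of Theorem 8}

Once $\cP$ and $\e$ are fixed, the property (\ref{linear}) is preserved by finite linear combinations with algebraic coefficients. We use this to reduce to a Hecke eigenform, and then we compare its coefficients with the numbers $S(t)$.

The space of forms on $\Gamma_1(N)$ is the direct sum of the spaces $M_{\la+1/2}(N,\chi)$, and each of these has a basis with algebraic coefficients \cite{SS}. So the components of $g$ are cusp forms with algebraic coefficients, and we may assume that $g\in S_{\la+1/2}(N,\chi)$.

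Next, fix a primitive Dirichlet character $\psi$ modulo $2^u$, where $2^{u-1}>\max(N,16)$. The twist $\sum\psi(n)b(n)q^n$ lies in $S_{\la+1/2}(4^uN,\chi\psi^2)$ \cite{Sh,SS}. For odd $n$ its coefficients have the same valuations as those of $g$. The new level has the same prime divisors as $N$, and the conductor of $\chi\psi^2$ is divisible by $2^{u-1}$. After renaming, we may therefore assume that the conductor of $\chi$ is divisible by 32. Only finitely many spaces arise in this way.

We now recall Shimura's theory \cite{Sh}, with the level determined by Niwa \cite{Ni}. The operators $T(p^2)$, for $p\nmid N$, are simultaneously diagonalizable on $S_{\la+1/2}(N,\chi)$. Each system of eigenvalues $(\alpha_p)$ is that of a newform $F$ of weight $2\la$ and character $\chi^2$, whose level divides $N$. In particular the $\alpha_p$ are algebraic integers. The projections on the joint eigenspaces are polynomials in the $T(p^2)$ over $\Qb$, so they preserve the algebraicity of the coefficients. We may thus assume that $g$ is an eigenform, attached to a newform $F$.

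For such a form, for $t$ squarefree and for $p\nmid Nm$, we have
\beq
\sum_{l\geq0}b(tm^2p^{2l})\,x^l=b(tm^2)\,{1-\chi(p)\big({(-1)^\la t\over p}\big)p^{\la-1}x\over1-\alpha_px+\chi(p)^2p^{2\la-1}x^2}\;.
\eeq
Hence $v(b(tm^2))\geq v(b(t))$ for every $m$ prime to $N$. Since $\nu_\cP(tm^2)=\nu_\cP(t)$, it is enough to prove (\ref{linear}) for squarefree $t$ prime to $N$.

Call two such integers $t$ and $t_0$ equivalent if $t/t_0$ is a square in $\Q_p$ for every $p\,|\,N$. There are finitely many classes, so we can treat them one at a time. Let $\chi_t$ be the character of $\Q(\sqrt t)$, let $\chi_{-4}$ be the non-trivial character modulo 4, and put
\beq
L(t)=L\big(F\otimes\chi^{-1}\chi_{-4}^{\la}\chi_t,\ \la\big)\;.
\eeq
We need two statements from Waldspurger \cite[Th\'eor\`eme 1 and Corollaire 2]{Wa}. His hypothesis at the prime 2 is met because of our assumption on the conductor of $\chi$.

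\medskip
\n $(W1)$ If $b(t)\neq0$, then $L(t)\neq0$.

\smallskip
\n $(W2)$ If $t$ and $t_0$ are equivalent, then for some root of unity $\zeta$,
\beq
b(t)^2\;t_0^{\la-1/2}L(t_0)=\zeta\;b(t_0)^2\;t^{\la-1/2}L(t)\;.
\eeq

Fix a class $\cT$. If $b$ vanishes on $\cT$ there is nothing to prove, so choose $t_0\in\cT$ with $b(t_0)\neq0$. All the elements of $\cT$ are congruent modulo 8, and $\chi_t=\psi_t\chi_{-4}^{(t-1)/2}$. Let $G=\sum c(n)q^n$ be the newform attached to
\beq\label{defG}
F\otimes\chi^{-1}\chi_{-4}^{\la+(t_0-1)/2}\;.
\eeq
It has weight $2\la$ and trivial character, and every prime factor of its level divides $N$. For $t\in\cT$ we have $L(t)=L(G\otimes\psi_t,\la)$. By (\ref{value}), $S(t)$ equals $t^{\la-1/2}L(t)$ times a non-zero constant which is the same for all $t\in\cT$. The two statements above become
\beq\label{ratio}
S(t_0)\neq0\;,\qquad\qquad S(t)=\z{}eta^{-1}\,{b(t)^2\over b(t_0)^2}\;S(t_0)\;.
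\eeq

We can now choose $\cP$ and $\e$. As $\chi$, $F$ and $\cT$ vary, only finitely many newforms $G$ occur in (\ref{defG}), and this finite set depends only on $\la$ and the original level. Let $E$ be a number field containing all their coefficients, and let $\mathbb F$ be its residue field at $v$. By Deligne's theorem \cite{De}, each $G$ gives a continuous representation
\beq
\bar\rho_G:{\rm Gal}(\Qb/\Q)\to GL_2(\mathbb F)\;,
\eeq
unramified at every $p\nmid N$, in which a Frobenius element at $p$ has trace $c(p)$ and determinant $p^{2\la-1}$. As $\mathbb F$ has characteristic 2, the image lies in $SL_2(\mathbb F)$.

In general, let $\cP$ consist of the primes $p\nmid N$ that split completely in the finite Galois extension cut out by all the $\bar\rho_G$. The density of $\cP$ is the inverse of the degree of that extension. For $p\in\cP$ the trace is $2=0$ in $\mathbb F$, so $v(c(p))>0$.

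If $N$ is a power of 2, we use instead a theorem of Tate \cite{Ta}: a continuous representation of ${\rm Gal}(\Qb/\Q)$ in $SL_2$ of a finite field of characteristic 2, unramified at all odd primes, has trace identically zero. So $v(c(p))>0$ for every odd $p$, and we let $\cP$ be the set of all odd primes.

In both cases, let $\e$ be the smallest positive value of $v$ on $E$. Then $\e\leq1$, and $v(c(p))\geq\e$ for all $p\in\cP$ and all our forms $G$. Lemma 7 therefore applies.

Finally, since $S(t_0)\neq0$ and $\Lambda_0$ is free, there is a coordinate function $\phi:\Lambda_0\to\cO$ with $\phi(S(t_0))\neq0$. It extends $\Qb$-linearly to the $\Qb$-span of $\Lambda_0$. Lemma 7 gives $v(\phi(S(t)))\geq\e\,\nu_\cP(t)$. Applying $\phi$ to (\ref{ratio}), we find
\beq
2\,v(b(t))\ \geq\ \e\,\nu_\cP(t)+2\,v(b(t_0))-v\big(\phi(S(t_0))\big)\qquad(t\in\cT)\;.
\eeq
The last two terms do not depend on $t$. This is (\ref{linear}) on the class $\cT$, and Theorem 8 is proved.

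\section{From cusp forms to the general case}

To pass from Theorem 8 to Theorem 2 we must remove the poles and the constant terms. One auxiliary form does both. For $A\geq1$, set
\beq
h_A(\tau)={\Delta(\tau)^{2^A}\over\Delta(2^A\tau)}\;,\qquad\qquad\Delta=q\prod_{n\geq1}(1-q^n)^{24}\;.
\eeq
This has weight $12(2^A-1)$ on $\Gamma_0(2^A)$, its coefficients are integers, and $h_A\equiv1\pmod2$. Its order at a cusp with denominator $c$ is a positive multiple of
\beq
2^A-{\gcd(c,2^A)^2\over2^A}\;.
\eeq
Hence $h_A$ is holomorphic, and it vanishes at every cusp whose denominator is not divisible by $2^A$. Multipliers of this type were used to cancel poles in \cite{GO,Tr}.

\medskip
\n {\bf Lemma 9.} Let $f=\sum a(n)q^n$ be a holomorphic form of half-integral weight $\ka$ on $\Gamma_1(N)$, with integer coefficients. Let $k\geq1$ and $w=12\cdot2^k(2^k-1)$. There is a cusp form $\sum b(n)q^n$ of weight $\ka+w+2$ on $\Gamma_1(2^kN)$, with rational coefficients, such that $v(b(n)-n\,a(n))\geq k$ for all $n$.

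\medskip
\n {\it Proof}: The form $H=h_k^{2^k}$ has weight $w$ and satisfies $H\equiv1\pmod{2^k}$. With $D=q\,d/dq$, put
\beq\label{bracket}
g=H\,Df-{\ka\over w}\,f\,DH\;.
\eeq
Up to a constant this is the first Rankin--Cohen bracket of $f$ and $H$ \cite{Co}, so it is modular of weight $\ka+w+2$. Its expansion at any cusp is given by the same formula in terms of the expansions of $f$ and $H$ there. That expansion has no constant term, so $g$ is a cusp form.

We have $D\Delta=E_2\Delta$, where $E_2\in1+24q\,\Z[[q]]$. Therefore
\beq
{\ka\over w}\,{DH\over H}={2^k\ka\over12(2^k-1)}\left(E_2(\tau)-E_2(2^k\tau)\right)\ \in\ {2^k\cdot2\ka\over2^k-1}\;\Z[[q]]\;.
\eeq
As $2\ka$ is an integer, the coefficients of the second term of (\ref{bracket}) have valuation at least $k$. The first term is congruent to $Df$ modulo $2^k$, and the lemma follows.

\medskip
\n {\bf Lemma 10.} If $\cP$ has density $\delta$ and $r\geq1$, then
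\beq
\#\{n\leq X:\ \nu_\cP(n)<r\}\ll{X(\log\log X)^{r-1}\over(\log X)^\delta}\;.
\eeq

\n {\it Proof}: Every multiplicative function $\varphi$ with values in $[0,1]$ satisfies
\beq
\sum_{n\leq X}\varphi(n)\ll{X\over\log X}\,\exp\Big(\sum_{p\leq X}{\varphi(p)\over p}\Big)
\eeq
with an absolute constant \cite[Theorem 01]{HT}. Take $X$ large, $z=1/\log\log X$ and $\varphi(n)=z^{\nu_\cP(n)}$. The sum over $p$ is $(1-\delta+\delta z)\log\log X+O(1)$, so the right hand side is $O(X/(\log X)^\delta)$. Each $n$ with $\nu_\cP(n)<r$ contributes at least $z^{r-1}$ to the left hand side.

\medskip
\n {\it Proof of Theorem 2}: We may assume $A\geq1$. For large $l\geq k$, the form $f\,h_A^{2^l}$ is holomorphic of positive weight, and it is congruent to $f$ modulo $2^k$. So we may assume that $f$ is holomorphic, of weight $\ka>0$. We may also assume that $8\,|\,N$. These changes only multiply the level by a power of 2.

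Let $\mathcal M$ be the group of all holomorphic forms of weight $\ka$ on $\Gamma_1(N)$ with integer coefficients. Such a form is determined by a fixed finite number of its coefficients, so $\mathcal M$ has a finite $\Z$-basis $f_i=\sum a_i(n)q^n$. Apply Lemma 9 to each $f_i$. The resulting cusp forms have a common level $2^kN$ and a common weight $\la+1/2$, with $\la\geq3$. Let $\cP$ and $\e$ be given by Theorem 8 for this level and weight. An integer $n$ prime to $N$ is odd, so for some constant $C$,
\beq
v(a_i(n))\geq\min\Big(k,\ {\e\over2}\,\nu_\cP(n)-C\Big)\qquad\hbox{for all $i$ and all $n$ prime to $N$}\;.
\eeq
Choose $r\geq1$ with $\e r/2-C\geq k$. Then every form in $\mathcal M$ satisfies (\ref{crit}) for $n$ prime to $N$.

For an arbitrary $n$, write $n=mn'$, where $n'$ is prime to $N$ and every prime factor of $m$ divides $N$. For a prime $p\,|\,N$ we have $4p\,|\,N$. Hence the operator $\sum a(n)q^n\mapsto\sum a(pn)q^n$ preserves the weight and the level, and it changes the character by a quadratic character \cite[Proposition 1.5]{Sh}. It therefore maps $\mathcal M$ to itself. It follows that $a(n)$ is the coefficient of $q^{n'}$ in some form of $\mathcal M$. No prime of $\cP$ divides $N$, so $\nu_\cP(n)=\nu_\cP(n')$. This proves (\ref{crit}) for all $n$, and Lemma 10 gives (\ref{count}). The last assertion follows from that of Theorem 8.

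\medskip
\n {\it Proof of Theorem 1}: Apply Theorem 2 to $\theta^{2^k-1}$, which is holomorphic of half-integral weight and of level 4. By Lemma 4$(i)$, this gives the congruence and the upper bound in (\ref{twosided}), the latter for every $k\geq1$. The lower bound follows from Lemma 4$(ii)$, since there are $\gg X/\log X$ primes $p\equiv3\pmod8$ up to $X$.

\section{Three applications to counting}

Theorem 1 places no condition on the odd primes involved. This produces congruences of Ramanujan type inside every arithmetic progression.

\medskip
\n {\bf Corollary 11.} Given $k$, let $r$ be as in Theorem 1, and let $Q$ be any product of $r$ distinct odd primes. Then $j(Qn)\equiv0\pmod{2^k}$ for all $n$ prime to $Q$. Every arithmetic progression contains a subprogression on which $j$ vanishes modulo $2^k$.

\medskip
\n {\it Proof}: The first claim holds because $\nu(Qn)\geq r$. For the second, choose $Q$ prime to the modulus of the progression, and keep the terms that are congruent to $Q$ modulo $Q^2$.

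\medskip
\n {\bf Corollary 12.} Let $R(n)$ be the number of representations of $n$ by a positive definite integral quadratic form, in any number of variables. For every $k$, $2^k$ divides $R(n)$ for almost all $n$.

\medskip
\n {\it Proof}: In $s$ variables, $\sum R(n)q^n$ is a holomorphic form of weight $s/2$ on some $\Gamma_1(N)$ \cite{Sh}. For even $s$ the result is Serre's theorem (\ref{serre}). For odd $s$ it is Theorem 2.

\medskip
\n {\bf Corollary 13.} Let $r_d$ be integers indexed by a finite set of positive integers $d$, and let $2^A$ be the largest power of 2 that divides one of these $d$. Put
\beq
\sum_{n\geq0}e(n)q^n=\prod_d\prod_{n\geq1}(1-q^{dn})^{r_d}\;,
\eeq
and suppose that
\beq\label{etacond}
\sum_dr_d\,{\gcd(c,d)^2\over d}\geq0\qquad\hbox{for every positive multiple $c$ of $2^A$}\;.
\eeq
Then, for every $k$, $2^k$ divides $e(n)$ for almost all $n$. In particular this holds for the number of $t$-core partitions of $n$, for every $t\geq2$.

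\medskip
\n {\it Proof}: Let $\eta$ be Dedekind's function. The series
\beq
f=\prod_d\eta(24d\tau)^{r_d}=\sum_{n\geq0}e(n)\,q^{24n+\sum dr_d}
\eeq
is a weakly holomorphic form of weight $\sum r_d/2$ on some $\Gamma_1(N)$. The order of $\prod_d\eta(d\tau)^{r_d}$ at a cusp with denominator $c$ is a positive multiple of the sum in (\ref{etacond}). Hence $f$ has no pole at the cusps whose denominator is divisible by $2^{A+3}$.

If $\sum r_d$ is odd, apply Theorem 2. If it is even, apply (\ref{serre}) to $f\,h_{A+3}^{2^l}$ with $l$ large. For $t$-cores one has $r_1=-1$ and $r_t=t$, and the sum in (\ref{etacond}) is $\gcd(c,t)^2-1\geq0$.

\section{Complementary remarks}

We first explain why the prime 2 is special. Let $n>3$ be squarefree with $n\not\equiv7\pmod8$. By Gauss' theorem, the coefficient of $q^n$ in $\theta^3$ is 12 or 24 times the class number of $\Q(\sqrt{-n})$. Genus theory makes this class number divisible by $2^{\nu(n)-1}$. Theorem 2 says that every form of half-integral weight, subject to the condition at the cusps, shows a version of this behaviour. In the proof, the power of 2 comes from the sum over quadratic characters in (\ref{key}).

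The same example shows that the theorem does not extend to arbitrary moduli. By the theorem of Davenport and Heilbronn \cite{DH}, at least half of the imaginary quadratic fields have class number prime to 3. The fields with $n\equiv7\pmod8$ make up only a third of the total. So a positive proportion of the coefficients of $\theta^3$ are not divisible by 9.

Next we comment on the hypotheses. In Theorem 1, $\nu(n)$ cannot be replaced by the number of prime divisors of $n$, because (\ref{expand}) gives $j(m^2)\equiv2\pmod4$ for every $m\geq1$. In Theorem 2, the condition at the cusps excludes $1/\eta(24\tau)$, the generating function of ordinary partitions. This is as it should be, since the partition function is expected to be odd half of the time.

Finally, our argument does not give an explicit value of $r$. The constant $C$ in (\ref{linear}) depends on the decomposition into eigenforms and on the valuation of one non-zero central value in each class, and the weight that we use grows with $k$. The values in (\ref{table}) and the comparison with genus theory suggest that
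\beq
j(n)\equiv0\pmod{2^{\nu(n)+2}}\qquad\hbox{whenever}\qquad\nu(n)\geq1\;.
\eeq
We have not proved this.

\section{Conclusion}

We have shown that the number of jagged partitions of $n$ tends to zero 2-adically as $\nu(n)$ tends to infinity. This settles Mahlburg's conjecture. For $k\geq4$ it also determines the number of exceptions modulo $2^k$ up to a power of $\log\log X$. The proof uses nothing specific to jagged partitions beyond the modularity of their generating function, and it extends Serre's theorem to half-integral weight for all moduli that are powers of 2. The true rate of growth of the 2-adic valuation of $j(n)$ remains to be found.

\end{document}
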